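\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}

\title{Nonconvergence of bootstrap:\\ A short proof for the Grenander estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sen, Banerjee and Woodroofe (2010) studied the bootstrap for the Grenander
estimator of a nonincreasing density at an interior point, with resampling
from the empirical distribution function or from its least concave majorant.
We give a short, self-contained proof of their inconsistency theorem that
treats both schemes at once. One coupling reduces the limit statements to an
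elementary continuity property of concave majorants, so that neither the
Hungarian embedding nor a localization argument is needed. The same property
shows that the bootstrap distribution has no weak limit in probability, a
conclusion for which those authors relied on simulation. In fact, with
probability one, every positive rescaling of the correct limit law is a limit
point of the sequence of bootstrap distributions.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent observations from a nonincreasing density
$f$ on $[0,\infty)$. Write $\F_n$ for the empirical distribution function (EDF)
of the first $n$ of them, and $\tilde F_n$ for its least concave majorant on
$[0,\infty)$. Grenander (1956) identified the left derivative $\tilde f_n$ of
$\tilde F_n$ as the nonparametric maximum likelihood estimator (NPMLE) of $f$.
At a point $t_0>0$ with $f'(t_0)<0$, Prakasa Rao (1969) showed that
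\begin{equation}\label{eq:rao}
\Delta_n:=n^{1/3}\{\tilde f_n(t_0)-f(t_0)\}\Rightarrow
|4f(t_0)f'(t_0)|^{1/3}\,\mathbb C,
\end{equation}
where $\mathbb C$ maximizes $\W(s)-s^2$ for a standard two-sided Brownian
motion $\W$. The scale in \eqref{eq:rao} involves $f'(t_0)$, which is hard to
estimate, and so one would like to use the bootstrap instead.

The obvious bootstrap methods fail. Abrevaya and Huang (2005) found the
unconditional bootstrap limit for a class of cube-root estimators. Kosorok
(2008) showed that resampling from $\F_n$ is inconsistent for $\Delta_n$ by
comparing the variances of two unconditional limits, and Cattaneo, Jansson and
Nagasawa (2024) extended that argument to other Grenander-type estimators. The
most detailed account is that of Sen, Banerjee and Woodroofe (2010), hereafter
SBW. Their Theorems 3.1 and 3.2 cover resampling from $\tilde F_n$ and from
$\F_n$. They give the limits of the local bootstrap processes, assert
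inconsistency, and show that the bootstrap distribution can converge in
probability only if two Brownian functionals are independent. Simulation is
then used to reject the independence. For current status data, Sen and Xu
(2015) refer to the same argument.

We prove all parts of these two theorems, and we replace the simulation by a
proof. There are three steps. First, rotating the unit circle writes the
sampling noise and the resampling noise as time changes of two
\emph{independent} copies of one process, whose paths grow at most linearly.
Second, the concave majorant is continuous for a mode of convergence that is
unaffected by such noise. Together these steps replace the Hungarian embedding,
the localization estimates and the asymptotic independence lemma of SBW. Third,
Brownian motion minus a parabola can imitate any other concave parabola. When
the data do this, the bootstrap behaves as if $f'(t_0)$ had a different value,
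and by the Hewitt--Savage law they do it infinitely often. This step replaces
the convergence of types argument and the simulation. We know of no earlier
proof of the nonconvergence that it yields.

Several ingredients are borrowed. The decomposition of the bootstrap process,
the quantile transformation, the continuous mapping approach and the appeal to
the Hewitt--Savage law all come from SBW. The reverse martingale that controls
the noise is classical; Groeneboom, Hooghiemstra and Lopuha\"a (1999) use one of
this kind for tail bounds on the Grenander estimator. Lemma~\ref{lem:lcm} does the
job of the localization results of Kim and Pollard (1990) and Anevski and
H\"ossjer (2006). Random limits of bootstrap distributions are studied in
general by Cavaliere and Georgiev (2020).

Section~\ref{sec:conv} contains the coupling and the continuity property. The
theorem is stated and proved in Section~\ref{sec:boot}, and
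Section~\ref{sec:disc} comments on it. The Appendix proves the one weak
convergence result that we need.

\section{Uniform convergence}\label{sec:conv}

Throughout, $F$ is the distribution function of $f$. We assume only that $f$ is
nonincreasing on $[0,\infty)$ and differentiable at $t_0\in(0,\infty)$, with
\[
c:=-\tfrac12f'(t_0)>0 .
\]
This forces $f(t_0)>0$. The supremum norm is $\|\cdot\|$. As in SBW, weak
convergence of processes refers to uniform convergence on compact sets and the
projection $\sigma$-field. It therefore follows from almost sure locally
uniform convergence of copies of the processes.

\subsection{Convergence of the local empirical process}

Let $\mathbb U_n$ be the EDF of $n$ independent uniform variables on $(0,1)$,
and let $e_n$ be the function of period one that equals $\mathbb U_n(u)-u$ on
$[0,1]$. Put
\[
\xi_n(s)=n^{2/3}e_n(n^{-1/3}s)\quad\text{for }|s|\le n^{1/3},
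\qquad \xi_n(s)=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:couple}
Some probability space carries copies of the $\xi_n$ and a standard two-sided
Brownian motion $\W$ such that, almost surely,
\begin{equation}\label{eq:couple}
\sup_{s\in\R}\frac{|\xi_n(s)-\W(s)|}{1+|s|}\to0
\qquad\text{and}\qquad \sup_{s\in\R}\frac{|\W(s)|}{1+|s|}<\infty .
\end{equation}
\end{lemma}

The proof is in the Appendix. For a distribution function $G$, define the time
change
\[
\tau_n^G(h)=n^{1/3}\{G(t_0+n^{-1/3}h)-G(t_0)\},\qquad h\in\R .
\]

\begin{prop}\label{prop:noise}
\textup{(i)} If $\mathbb G_n$ is the EDF of $n$ independent observations from
$G$, then the process
\[
h\mapsto n^{2/3}\{(\mathbb G_n-G)(t_0+n^{-1/3}h)-(\mathbb G_n-G)(t_0)\}
\]
has the same distribution as $\xi_n\circ\tau_n^G$.

\textup{(ii)} Fix a sample point at which \eqref{eq:couple} holds, and let
$F_n$ be any distribution functions with
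\begin{equation}\label{eq:close}
n^{1/3}\|F_n-F\|\to0 .
\end{equation}
Then $w_n:=\xi_n\circ\tau_n^{F_n}$ converges locally uniformly to
$h\mapsto\W[f(t_0)h]$, and there is a $K<\infty$ such that
$|w_n(h)|\le K(1+|h|)$ for all $h$ and all large $n$.
\end{prop}

\begin{proof}
(i) By the quantile transformation, $\mathbb G_n-G$ is distributed as
$e_n\circ G$. Subtracting $p=G(t_0)$ modulo one preserves the uniform
distribution, so $e_n(p+\cdot)-e_n(p)$ is distributed as $e_n$. Since
$|\tau_n^G|\le n^{1/3}$, the claim follows.

(ii) By \eqref{eq:close}, $\|\tau_n^{F_n}-\tau_n^F\|\to0$. Also,
$\tau_n^F(h)\to f(t_0)h$ locally uniformly. Because $F$ is concave on
$[0,\infty)$, no chord of $F$ with an end point at $t_0$ has slope above
$F(t_0)/t_0$; hence $|\tau_n^F(h)|\le|h|/t_0$ for all $h$. Both claims now
follow from \eqref{eq:couple} and the continuity of $\W$.
\end{proof}

\subsection{Convergence of concave majorants}

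Let $z:\R\to[-\infty,\infty)$ be bounded above and finite near $0$. Write $Lz$
for its least concave majorant and $Sz$ for the left derivative of $Lz$ at $0$.
These are measurable functionals of a right-continuous path, since in the
interior of its domain $Lz$ is a supremum of chords with rational end points.

Say that $z_n\to z$ \emph{steeply} if $z$ is finite and continuous, $z_n\to z$
locally uniformly, and for every $M>0$ there is a $C<\infty$ such that
\begin{equation}\label{eq:steep}
z_n(h)\le C-M|h|\qquad\text{for all $h\in\R$ and all large $n$}.
\end{equation}
The limit $z$ then obeys the same bounds.

\begin{lemma}\label{lem:lcm}
Suppose that $z_n\to z$ steeply.
\begin{enumerate}
\item[\textup{(a)}] If $w_n$ converges locally uniformly to a continuous $w$,
and $|w_n(h)|\le K(1+|h|)$ for all $h$ and all large $n$, then
$z_n+w_n\to z+w$ steeply.
\item[\textup{(b)}] $Lz_n\to Lz$ steeply. If $Lz$ is differentiable at $0$, then
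$Sz_n\to Sz$.
\item[\textup{(c)}] If $\limsup_{h\downarrow0}\{z(h)-z(0)\}/h=\infty$, then $Lz$
is differentiable at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{eq:steep} with $M+K$ in place of $M$.

(b) The bound in \eqref{eq:steep} is concave, so $Lz_n$ inherits it. The
function $\liminf_nLz_n$ is concave and majorizes $z$, so it is at least $Lz$.
Conversely, let $\ell$ be a supporting line of $Lz$ at a given point, and let
$\varepsilon>0$. For large $n$ we have $z_n\le\ell+\varepsilon$ everywhere. This
holds outside a fixed compact set by \eqref{eq:steep}, with $M$ larger than the
absolute slope of $\ell$, and on that set by uniform convergence. Hence
$Lz_n\le\ell+\varepsilon$, and $Lz_n\to Lz$ pointwise. Pointwise convergence of
finite concave functions on an open interval is locally uniform [Rockafellar
(1970), Theorem 10.8]. Finally, for $\delta>0$ and large $n$,
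\[
\frac{Lz_n(\delta)-Lz_n(0)}{\delta}\le Sz_n\le
\frac{Lz_n(0)-Lz_n(-\delta)}{\delta}.
\]
Let $n\to\infty$ and then $\delta\downarrow0$.

(c) If not, take $a$ strictly between the one-sided derivatives of $Lz$ at $0$.
Then $0$ is the only maximizer of $Lz(h)-ah$. The function $z(h)-ah$ attains a
maximum $m$ at some $h_0$. As $Lz(h)\le m+ah$, the point $h_0$ also maximizes
$Lz(h)-ah$. So $h_0=0$ and $z(h)-z(0)\le ah$ for all $h$, contrary to the
hypothesis.
\end{proof}

Since $\limsup_{h\downarrow0}\W(h)/h=\infty$ a.s., the hypothesis of (c) holds
a.s.\ for a nonzero multiple of a Brownian motion plus any function, random or
not, that is Lipschitz near $0$.

\section{Inconsistency and nonconvergence of the bootstrap}\label{sec:boot}

\subsection{Generalities}

Let $\hat F_n$ be $\tilde F_n$ (the NPMLE scheme) or $\F_n$ (the EDF scheme).
Given $\mathbf X=(X_1,X_2,\ldots)$, draw $n$ independent observations from
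$\hat F_n$. Let $\F_n^*$ be their EDF and $\tilde f_n^*$ their Grenander
estimator, and put
\[
\Delta_n^*=n^{1/3}\{\tilde f_n^*(t_0)-\tilde f_n(t_0)\}.
\]
Write $H_n$ for the distribution function of $\Delta_n$, and $H_n^*$ for the
conditional distribution function of $\Delta_n^*$ given $\mathbf X$. The
bootstrap is consistent if
\begin{equation}\label{eq:cons}
\|H_n^*-H_n\|\to0\qquad\text{in probability}.
\end{equation}
Convergence of $H_n^*$ always refers to a metric for weak convergence, and
limits in probability are allowed to be random.

For $h\in I_n=[-n^{1/3}t_0,\infty)$ and $t=t_0+n^{-1/3}h$, define
\begin{align*}
\Y_n(h)&=n^{2/3}\{\F_n(t)-\F_n(t_0)-f(t_0)(t-t_0)\},\\
\Z_{n,1}^*(h)&=n^{2/3}\{(\F_n^*-\hat F_n)(t)-(\F_n^*-\hat F_n)(t_0)\},\\
\Z_{n,2}(h)&=n^{2/3}\{\hat F_n(t)-\hat F_n(t_0)-\tilde f_n(t_0)(t-t_0)\},
\end{align*}
and $\Z_n^*=\Z_{n,1}^*+\Z_{n,2}$. Off $I_n$, keep the same formula for
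$\Z_{n,1}^*$ and set $\Y_n=\Z_{n,2}=-\infty$. This convention does not affect
convergence on compact sets, because $I_n\uparrow\R$. The two schemes differ
only through the map
\[
Ty(h)=\begin{cases}
Ly(h)-Ly(0)-h\,Sy&\text{for the NPMLE scheme},\\
y(h)-h\,Sy&\text{for the EDF scheme}.
\end{cases}
\]
Concave majorants commute with rescaling and with the addition of affine
functions, so
\begin{equation}\label{eq:ident}
\Delta_n=S\Y_n,\qquad \Z_{n,2}=T\Y_n,\qquad \Delta_n^*=S\Z_n^* .
\end{equation}
By Lemma~\ref{lem:lcm}(a) and (b),
\begin{equation}\label{eq:T}
\text{if $y_n\to y$ steeply and $Ly$ is differentiable at $0$, then
$Ty_n\to Ty$ steeply.}
\end{equation}
With independent standard two-sided Brownian motions $\W_1$ and $\W_2$, the
limiting objects are
\[
\Z_1(h)=\W_1[f(t_0)h],\qquad \Y(h)=\W_2[f(t_0)h]-ch^2,\qquad
\Z_2=T\Y,\qquad \Z=\Z_1+\Z_2 .
\]
SBW write $\Z_{n,2}^0$, $\Z_2^0$ and $(L_{\R}\Z)'(0)$ for our $\Y_n$, $\Y$ and
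$S\Z$.

\subsection{Bootstrapping from the NPMLE and from the EDF}

One more lemma is needed. It says that $\Y$ can imitate any concave parabola
through the origin.

\begin{lemma}\label{lem:supp}
Let $y(h)=ah-\lambda h^2$ with $a\in\R$ and $\lambda>0$. Every set $A$ of
continuous paths with $P(\Y\in A)=1$ contains a sequence that converges steeply
to $y$.
\end{lemma}

\begin{proof}
Put $B(h)=\W_2[f(t_0)h]$. For $k\ge1$, let $E_k$ be the event that
\[
|\Y-y|\le1/k\ \text{ on }[-k,k],\qquad
B(\pm(k+u))-B(\pm k)\le1+u\ \text{ for all }u\ge0 .
\]
These three conditions are independent. The first has positive probability,
because Wiener measure charges every uniform neighborhood of a continuous path
starting at $0$. Each of the others has probability $1-e^{-2/f(t_0)}>0$. We may
therefore choose a path $y_k\in A$ for which $E_k$ occurs. Clearly $y_k\to y$
locally uniformly. For $|h|\ge k$,
\[
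y_k(h)\le(|a|k-\lambda k^2+1)+(1+|h|-k)-c(h^2-k^2)
\le2+(|a|+1)|h|-\min(\lambda,c)h^2 .
\]
The last bound also holds on $[-k,k]$, and it gives \eqref{eq:steep}.
\end{proof}

Parts (i)--(v) of the next result are Theorems 3.1 and 3.2 of SBW. Part (vi)
contains the conclusion that they reached by simulation.

\begin{theorem}\label{thm:main}
The following statements hold for both schemes.
\begin{enumerate}
\item[\textup{(i)}] For almost every $\mathbf X$, the conditional law of
$\Z_{n,1}^*$ converges to the law of $\Z_1$.
\item[\textup{(ii)}] Unconditionally, $\Z_{n,2}\Rightarrow\Z_2$,
$(\Z_{n,1}^*,\Z_{n,2})\Rightarrow(\Z_1,\Z_2)$ and $\Z_n^*\Rightarrow\Z$.
\item[\textup{(iii)}] Unconditionally, $\Delta_n^*\Rightarrow S\Z$; and
\eqref{eq:cons} is false.
\item[\textup{(iv)}] The conditional law of $\Z_n^*$ given $\mathbf X$ has no
weak limit in probability.
\item[\textup{(v)}] Convergence of $H_n^*$ in probability would imply that $S\Z$
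and $\Z_2$ are independent.
\item[\textup{(vi)}] $S\Z$ and $\Z_2$ are dependent, and no subsequence of
$H_n^*$ converges in probability. Moreover, $\Delta_n\Rightarrow S\Y$ and, with
probability one, the law of $r\,S\Y$ is a limit point of $(H_n^*)$ for every
$r>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: conditional convergence of the noise.}
Write $\varepsilon_n=\|\F_n-F\|$. On $[0,\infty)$ the function
$F+\varepsilon_n$ is a concave majorant of $\F_n$, so
$F-\varepsilon_n\le\F_n\le\tilde F_n\le F+\varepsilon_n$ there. Thus
$\|\hat F_n-F\|\le\varepsilon_n$ in both schemes (Marshall's lemma). Dvoretzky,
Kiefer and Wolfowitz (1956) showed that $P(\varepsilon_n>x)\le Ce^{-2nx^2}$ for
an absolute constant $C$. By the Borel--Cantelli lemma, $F_n=\hat F_n$
satisfies \eqref{eq:close} almost surely, whatever the dependence among the
$\F_n$ for different $n$. Proposition~\ref{prop:noise}, applied for fixed
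$\mathbf X$, now gives (i).

\medskip
\emph{Step 2: the coupling.}
Let $d_n(h)=n^{2/3}\{F(t_0+n^{-1/3}h)-F(t_0)-f(t_0)n^{-1/3}h\}$ on $I_n$, and
$d_n=-\infty$ elsewhere. Then $d_n$ is concave, $d_n\le d_n(0)=0$, and
$d_n(h)\to-ch^2$ locally uniformly. Given $M$, take $b>M/c$. For large $n$ we
have $d_n(\pm b)\le-Mb$, and so $d_n(h)\le Mb-M|h|$ for all $h$, by concavity.
Hence the convergence of $d_n$ is steep.

Take the product of two copies of the space of Lemma~\ref{lem:couple}, carrying
$(\xi_n^{(1)},\W_1)$ and $(\xi_n^{(2)},\W_2)$. On it, put
\[
\Y_n=\xi_n^{(2)}\circ\tau_n^F+d_n,\qquad
\Z_{n,1}^*=\xi_n^{(1)}\circ\tau_n^{\hat F_n}.
\]
Here $\hat F_n$ is computed from $\Y_n$, which determines $\F_n$ because
$\F_n(0)=0$. By Proposition~\ref{prop:noise}(i) and the independence of the two
factors, the pair $(\Y_n,\Z_{n,1}^*)$ has the correct joint law for each $n$.
Define the other quantities by \eqref{eq:ident} and
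$\Z_n^*=\Z_{n,1}^*+\Z_{n,2}$.

The following statements hold almost surely. Proposition~\ref{prop:noise}(ii)
and Lemma~\ref{lem:lcm}(a) give $\Y_n\to\Y$ steeply. By Lemma~\ref{lem:lcm}(c),
$L\Y$ is differentiable at $0$. So $\Delta_n\to S\Y$ and, by \eqref{eq:T},
$\Z_{n,2}\to\Z_2$ steeply. By Step 1, Proposition~\ref{prop:noise}(ii) also
applies to $\Z_{n,1}^*$. Hence $\Z_{n,1}^*\to\Z_1$ locally uniformly and
$\Z_n^*\to\Z$ steeply. In the NPMLE scheme, $\Z$ is $\Z_1$ plus a finite concave
function. In the EDF scheme, it is a nonzero multiple of the Brownian motion
$(\W_1+\W_2)/\sqrt2$, run at speed $f(t_0)$, plus a polynomial. Either way
$L\Z$ is differentiable at $0$ by Lemma~\ref{lem:lcm}(c), and so
$\Delta_n^*\to S\Z$. This proves (ii) and the first half of (iii).

Let $\mu_n^*$ be the conditional law of $(\Z_n^*(1),\Delta_n^*)$ given $\F_n$.
For a fixed path $y$, let $\mu_y$ be the law of
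\[
\bigl((\Z_1+Ty)(1),\,S(\Z_1+Ty)\bigr).
\]
Fixing the second factor of the product space and integrating over the first,
we obtain
\begin{equation}\label{eq:random}
\mu_n^*\to\mu_{\Y}\qquad\text{weakly, almost surely on the product space}.
\end{equation}
The second marginal of $\mu_n^*$ is $H_n^*$, and that of $\mu_{\Y}$ is the
conditional law of $S\Z$ given $\Z_2$. If $H_n^*$ converged in probability on
the original space, its limit would be invariant under finite permutations of
$\mathbf X$, and hence constant by the Hewitt--Savage zero--one law. By
\eqref{eq:random}, the conditional law of $S\Z$ given $\Z_2$ would equal that
constant. This proves (v).

\medskip
\emph{Step 3: parabolas.}
For $\lambda>0$, put $p_\lambda(h)=-\lambda h^2$ and
$\nu_\lambda=\mu_{p_\lambda}$. In both schemes $Tp_\lambda=p_\lambda$. With
$\alpha=(\lambda/c)^{2/3}$, Brownian scaling shows that $\Z_1+p_\lambda$ is
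distributed as $h\mapsto\alpha^{-1/2}\Y(\alpha h)$. So the marginals of
$\nu_\lambda$ are
\begin{equation}\label{eq:marg}
N(-\lambda,f(t_0))\qquad\text{and}\qquad
\text{the law of }(\lambda/c)^{1/3}S\Y .
\end{equation}
If $S\Y$ were zero a.s., Lemma~\ref{lem:supp} would give paths $y_k$ with
$Sy_k=0$ converging steeply to $h-h^2$, whose slope at $0$ is $1$. This
contradicts Lemma~\ref{lem:lcm}(b). Hence each marginal in \eqref{eq:marg} is a
one-to-one function of $\lambda$.

We claim that, for every weakly open set $O$ containing $\nu_\lambda$,
\begin{equation}\label{eq:pos}
P(\mu_{\Y}\in O)>0 .
\end{equation}
If not, Lemma~\ref{lem:supp} gives $y_k\to p_\lambda$ steeply with
$\mu_{y_k}\notin O$. By \eqref{eq:T} and Lemma~\ref{lem:lcm}(a),
$\Z_1+Ty_k\to\Z_1+p_\lambda$ steeply a.s. Parts (b) and (c) of that lemma then
give $\mu_{y_k}\to\nu_\lambda$, a contradiction. By \eqref{eq:pos} for two
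values of $\lambda$, the second marginal of $\mu_{\Y}$ is not a.s.\ constant.
Thus $S\Z$ and $\Z_2$ are dependent.

\medskip
\emph{Step 4: recurrence.}
By \eqref{eq:random}, \eqref{eq:pos} and Fatou's lemma,
$\liminf_nP(\mu_n^*\in O)>0$. These probabilities depend only on the law of
$\F_n$, so they are the same on the original space, to which we now return.
Fix an infinite set $\mathcal N$ of positive integers. The event
\[
\{\mu_n^*\in O\text{ for infinitely many }n\in\mathcal N\}
\]
has positive probability and is invariant under finite permutations of
$\mathbf X$. By the Hewitt--Savage law it has probability one. Let $O$ run
through those members of a countable base of the weak topology that contain
some $\nu_\lambda$. It follows that, almost surely, \emph{every} $\nu_\lambda$
is a limit point of $(\mu_n^*)_{n\in\mathcal N}$.

By \eqref{eq:marg}, each of the two marginals of $\mu_n^*$ therefore has, almost
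surely, more than one limit point along $\mathcal N$. A sequence that converges
in probability converges a.s.\ along some deterministic subsequence. So neither
marginal converges in probability along any subsequence. For the first
marginal this gives (iv), since evaluation at $h=1$ is continuous. For the
second it completes (vi). Finally, \eqref{eq:cons} and $\Delta_n\Rightarrow S\Y$
would make $H_n^*$ converge in probability to the law of $S\Y$. Hence
\eqref{eq:cons} is false, which completes (iii).
\end{proof}

\section{Discussion}\label{sec:disc}

The proof does not use \eqref{eq:rao}. That result serves only to identify the
laws in (vi): they are the laws of all positive multiples of $\mathbb C$. So,
along almost every data sequence, equal-tailed bootstrap intervals are
infinitely often too wide by any prescribed factor, and infinitely often too
narrow by any prescribed factor. This agrees with the large fluctuations of the
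bootstrap quantiles in Figure~3 of SBW.

SBW deduce the failure of \eqref{eq:cons} from the assertion that $S\Z$ and
$S\Y$ have different laws, and they support nonconvergence with a simulated
correlation between these two variables. We neither use nor prove either
statement. It is enough to know the conditional law of $S\Z$ when $\Y$ is close
to a parabola, and there it is given by scaling. The map $T$ fixes the
parabolas $p_\lambda$ in both schemes, which is why one argument covers the two.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Fix $r>0$ and let $n^{1/3}>2r$. Take two disjoint subintervals of $[-r,r]$, of
lengths $a$ and $b$. The increments of $\xi_n$ over them are
$V=n^{-1/3}\sum_{i\le n}\alpha_i$ and $V'=n^{-1/3}\sum_{i\le n}\beta_i$. Here
the pairs $(\alpha_i,\beta_i)$ are i.i.d.\ centered indicators of two disjoint
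events, of probabilities $p=n^{-1/3}a$ and $q=n^{-1/3}b$. The summands are
bounded by $n^{-1/3}$, while $EV^2\to a$ and $EVV'\to0$. By Lindeberg's theorem,
the finite-dimensional laws of $\xi_n$ converge to those of $\W$. Each of
$E\alpha_1^2\beta_1^2$, $E\alpha_1^2\,E\beta_1^2$ and $(E\alpha_1\beta_1)^2$ is
at most $pq$, so
\[
EV^2V'^2\le n^{-4/3}\{n+3n(n-1)\}pq\le3ab\le(a+b)^2 .
\]
Such a bound for adjacent increments, together with finite-dimensional
convergence to a continuous process, implies weak convergence in the Skorokhod
space [Billingsley (1999), Theorem 13.5]. Thus $\xi_n\Rightarrow\W$ in
$D[-r,r]$.

Given the uniform variables that exceed $v$, the remaining ones are independent
and uniform on $(0,v]$. So $\mathbb U_n(u)/u$ is a reverse martingale, and
therefore so is $\xi_n(s)/s$ for $0<s\le n^{1/3}$. Its second moment at $s=r$ is
at most $1/r$. Doob's maximal inequality, and the reflection $u\mapsto1-u$ for
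negative $s$, give
\begin{equation}\label{eq:tail}
P\Bigl(\sup_{|s|\ge r}|\xi_n(s)/s|>\varepsilon\Bigr)\le\frac2{r\varepsilon^2}
\qquad\text{for all }n\text{ and all }r,\varepsilon>0 .
\end{equation}

Put $\eta_n(s)=\xi_n(s)/(1+|s|)$ and $\eta(s)=\W(s)/(1+|s|)$, with value $0$ at
$\pm\infty$. Regard them as elements of $D[0,1]$ through an increasing
homeomorphism of $[-\infty,\infty]$ onto $[0,1]$. Since $\W(s)/s\to0$ a.s.\ as
$|s|\to\infty$, the process $\eta$ is continuous and bounded. Let
$\chi_r:\R\to[0,1]$ be continuous, equal to $1$ on $[-r,r]$ and to $0$ off
$[-r-1,r+1]$. By the first paragraph, $\chi_r\eta_n\Rightarrow\chi_r\eta$ for
each $r$. As $r\to\infty$, we have $\|\chi_r\eta-\eta\|\to0$ a.s., and
\eqref{eq:tail} shows that $\|\chi_r\eta_n-\eta_n\|\to0$ in probability,
uniformly in $n$. These three facts imply $\eta_n\Rightarrow\eta$ [Billingsley
(1999), Theorem 3.2]. Skorokhod's representation theorem [Billingsley (1999),
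Theorem 6.7] provides copies that converge almost surely in $D[0,1]$. The limit
is continuous, so the convergence is uniform. This is \eqref{eq:couple}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Abrevaya, J. and Huang, J. (2005). On the bootstrap of the maximum
score estimator. \emph{Econometrica} \textbf{73} 1175--1204.

\bibitem{AnH} Anevski, D. and H\"ossjer, O. (2006). A general asymptotic scheme
for inference under order restrictions. \emph{Ann. Statist.} \textbf{34}
1874--1930.

\bibitem{B} Billingsley, P. (1999). \emph{Convergence of Probability Measures},
2nd ed. Wiley, New York.

\bibitem{CJN} Cattaneo, M. D., Jansson, M. and Nagasawa, K. (2024).
Bootstrap-assisted inference for generalized Grenander-type estimators.
\emph{Ann. Statist.} \textbf{52}. arXiv:2303.13598.

\bibitem{CG} Cavaliere, G. and Georgiev, I. (2020). Inference under random limit
bootstrap measures. \emph{Econometrica} \textbf{88} 2547--2574.

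\bibitem{DKW} Dvoretzky, A., Kiefer, J. and Wolfowitz, J. (1956). Asymptotic
minimax character of the sample distribution function and of the classical
multinomial estimator. \emph{Ann. Math. Statist.} \textbf{27} 642--669.

\bibitem{G} Grenander, U. (1956). On the theory of mortality measurement, Part
II. \emph{Skand. Aktuarietidskr.} \textbf{39} 125--153.

\bibitem{GHL} Groeneboom, P., Hooghiemstra, G. and Lopuha\"a, H. P. (1999).
Asymptotic normality of the $L_1$ error of the Grenander estimator.
\emph{Ann. Statist.} \textbf{27} 1316--1347.

\bibitem{KP} Kim, J. and Pollard, D. (1990). Cube root asymptotics.
\emph{Ann. Statist.} \textbf{18} 191--219.

\bibitem{K} Kosorok, M. R. (2008). Bootstrapping the Grenander estimator.
\emph{IMS Collections} \textbf{1} 282--292. arXiv:0805.2470.

\bibitem{PR} Prakasa Rao, B. L. S. (1969). Estimation of a unimodal density.
\emph{Sankhy\=a Ser. A} \textbf{31} 23--36.

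\bibitem{R} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton Univ.
Press, Princeton.

\bibitem{SBW} Sen, B., Banerjee, M. and Woodroofe, M. (2010). Inconsistency of
bootstrap: The Grenander estimator. \emph{Ann. Statist.} \textbf{38}
1953--1977.

\bibitem{SX} Sen, B. and Xu, G. (2015). Model based bootstrap methods for
interval censored data. \emph{Comput. Statist. Data Anal.} \textbf{81}
121--129. arXiv:1312.6341.

\end{thebibliography}
\end{document}
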